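\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\uc}{\mathbb S}
\newcommand{\si}{\sigma}
\newcommand{\Ta}{\Theta}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\WT}{\mathcal{WT}}
\newcommand{\g}{\mathbf g}
\newcommand{\ol}{\overline}

\title[Generic critical portraits]{A short proof that generic critical
portraits have no wandering gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A_d$ be the space of critical portraits of degree $d$, and let
$\WT_d$ consist of those compatible with an invariant lamination that has
a wandering gap. Blokh, Curry and Oversteegen proved that $\WT_3$ is of
first category in $\A_3$, using Kiwi's theory of portraits with aperiodic
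kneading and the Blokh--Levin inequality. We give a short proof from the
definitions, which works in every degree $d\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\uc=\mathbb R/\mathbb Z$ and $\si_d(x)=dx$. Invariant laminations are
equivalence relations on $\uc$ that model the landing of external rays on
polynomial Julia sets. A branch point that is neither preperiodic nor
precritical is modeled by a \emph{wandering gap}. The study of these gaps
starts from a theorem of Thurston.

\begin{theorem}[\cite{thu}]
A $\si_2$-invariant lamination has no wandering gaps.
\end{theorem}

In higher degrees, Kiwi \cite{kiw02} bounded the number of vertices of a
wandering gap, and Blokh and Levin \cite{bl} bounded the number of their
grand orbits. Blokh and Oversteegen \cite{bo} found cubic examples; another
construction is due to Buff, Canela and Roesch \cite{bcr}. To measure how
common the examples are, one considers the space $\A_d$ of critical
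portraits and its subset $\WT_d$ of portraits compatible with a lamination
that has a wandering gap. Blokh, Curry and Oversteegen showed in
\cite{bco13} that $\WT_3$ is dense in $\A_3$, and then that it is
nevertheless small.

\begin{theorem}[{\cite[Theorem 4.3]{bco12}}]\label{t:bco}
$\WT_3$ is a countable union of nowhere dense subsets of $\A_3$.
\end{theorem}

Our purpose is to give an elementary, self-contained proof of
Theorem~\ref{t:bco}. It applies to all $d\ge 3$; we know of no earlier
proof for $d\ge 4$. The results of \cite{bco12} on condense orbits are
neither used nor reproved here.

We keep the outline of \cite{bco12}. One chooses a dense family of
portraits whose critical orbits merge while no critical chord maps into
another. If wandering triangles of a definite size occur arbitrarily near
such a portrait, one passes to a limit triangle and gets a contradiction
from two of its images overlapping. In \cite{bco12} the critical orbits are
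dense in $\uc$. The limit triangle is then controlled by Kiwi's theory of
portraits with aperiodic kneading \cite{kiw05}, the inequality of
\cite{bl}, and an estimate on lengths of chords under $\si_3$.

We instead send all critical chords to a point $p$ of period one or two
that shares its itinerary with no other point, like the angle of the
$\beta$-fixed point of a quadratic polynomial. The critical orbits are then
finite, and the pigeonhole principle replaces all three tools. This last
step is a version, on the circle, of the classical argument that branch
points of a Hubbard tree cannot wander because there are finitely many of
them (see \cite{dh}, and \cite{bl} for its extension to growing trees).

Section~\ref{s:prelim} contains the definitions and some standard facts.
In Section~\ref{s:dense} we construct the dense family and study triangles
for its members. The main result, Theorem~\ref{t:main}, is deduced in
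Section~\ref{s:wt}.

\section{Preliminaries}\label{s:prelim}

Fix $d\ge 3$, write $\si=\si_d$, and view $\uc$ as the boundary of the unit
disk. The \emph{holes} of a finite set $Q\subset\uc$ are the components of
$\uc\setminus Q$. Subsets of $\uc$ are \emph{unlinked} if their convex
hulls are disjoint. We identify a pair of points with the chord joining
them. Two chords \emph{cross} if their endpoints are four distinct points
that alternate on $\uc$.

\subsection{Laminations}
An \emph{invariant lamination} is an equivalence relation on $\uc$
satisfying the axioms in \cite[Section 2.1]{bco12}. We need only two of
them: distinct classes are unlinked, and the $\si$-image of a class is a
class. A class $\g$ with at least three points is a \emph{wandering gap} if
the classes $\si^j(\g)$, $j\ge 0$, are all distinct and $\si$ is one-to-one
on each of them.

\subsection{Critical portraits}
The material here is standard (see \cite[Section 3]{kiw05}); we include the
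proofs for completeness.

\begin{definition}
A \emph{critical portrait} is a collection $\Ta=\{\Ta_1,\dots,\Ta_r\}$ of
pairwise unlinked subsets of $\uc$ such that $|\Ta_i|\ge 2$, the map $\si$
is constant on each $\Ta_i$, and $\sum(|\Ta_i|-1)=d-1$. We put
$A(\Ta)=\bigcup\Ta_i$, and call $\Ta$ \emph{simple} if every $\Ta_i$ is a
chord. A lamination is \emph{compatible} with $\Ta$ if each $\Ta_i$ lies in
one of its classes.
\end{definition}

The convex hulls of the sets $\Ta_i$ cut the disk into $d$ convex regions.
The points of $\uc\setminus A(\Ta)$ on the boundary of one region form a
\emph{$\Ta$-unlinked class}. Equivalently, a set lies in one such class if
and only if it lies in a single hole of every $\Ta_i$.

An unlinked class is a finite union of open arcs, and consecutive arcs are
joined by chords whose endpoints have the same image. So the images of
these arcs are laid end to end and wind around $\uc$ a positive whole
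number of times. As there are $d$ classes, this number is one. Hence:
\begin{itemize}
\item[(U1)] each unlinked class has length $1/d$, and $\si$ is one-to-one
on it;
\item[(U2)] if $\Ta$ is simple, $x\ne y$ lie in the closure of one unlinked
class, and $\si(x)=\si(y)$, then $\{x,y\}\in\Ta$.
\end{itemize}

\begin{definition}
The set $\A_d$ of all critical portraits carries the
\emph{compact-unlinked topology}. It is generated by the sets
\[
V_X=\{\Ta : X \text{ lies in one $\Ta$-unlinked class}\},
\qquad X\subset\uc \text{ closed}.
\]
\end{definition}

It is enough to use finite unions $X$ of closed arcs with rational
endpoints, so the topology has a countable base and we may argue with
sequences. A closed set inside a hole of $\Ta_i$ is also inside a hole of
any finite set lying close enough to $\Ta_i$. Therefore:
\begin{itemize}
\item[(T)] a given neighborhood of $\Ta$ contains a portrait $\Ta'$ as soon
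as each set of $\Ta'$ lies in a small enough neighborhood of some set of
$\Ta$.
\end{itemize}

\begin{lemma}\label{l:top}
\textup{(1)} Simple portraits are dense in $\A_d$.

\textup{(2)} Let $\Ta^k\to\Ta$ with $\Ta$ simple, and let $x_k\to x$ and
$y_k\to y$. If $x_k,y_k$ lie in one $\Ta^k$-unlinked class for each $k$,
then $x,y$ lie in the closure of one $\Ta$-unlinked class.
\end{lemma}

\begin{proof}
(1) If a portrait contains a set $\{a_0,\dots,a_m\}$ with $m\ge2$, listed
in positive order, replace it by $\{a_0-\eta,a_1-\eta\}$ and
$\{a_1,\dots,a_m\}$. For small $\eta>0$ this gives a portrait, close to the
original one by (T). Repeat until only chords remain.

(2) Otherwise $\{x,y\}$ crosses a chord $\{a,b\}\in\Ta$. Fix $\eta>0$ so
small that each of the chords $\{a+\eta,b-\eta\}$ and $\{a-\eta,b+\eta\}$
crosses $\{x,y\}$ and has its endpoints in one $\Ta$-unlinked class. For
large $k$, each of them crosses $\{x_k,y_k\}$ and has its endpoints in one
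$\Ta^k$-unlinked class. By convexity of the regions, all four endpoints lie
in the $\Ta^k$-unlinked class of $x_k$. Since $\si(a+\eta)=\si(b+\eta)$,
this contradicts (U1).
\end{proof}

\section{Portraits with finite critical orbits}\label{s:dense}

Given a simple portrait $\Ta$, call $x,y\in\uc$ \emph{companions} if, for
each $j\ge0$, the points $\si^j(x)$ and $\si^j(y)$ lie in the closure of
one $\Ta$-unlinked class. Images of companions are companions.

\begin{definition}
Let $\D$ be the set of simple portraits $\Ta$ for which there is a point
$p=\si^2(p)$ such that:
\begin{itemize}
\item[(D1)] $p$ has no companion other than itself;
\item[(D2)] every point of $A(\Ta)$ eventually maps to $p$;
\item[(D3)] no forward orbit visits $A(\Ta)$ at two different times.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:dense}
Every non-empty open set $U\subset\A_d$ meets $\D$.
\end{lemma}

\begin{proof}
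Take a simple portrait $\Ta\in U$ and fix one of its chords. On each side
of it, choose a minimal open arc cut off by a chord of $\Ta$. These arcs
$E_1,E_2$ miss $A(\Ta)$, so they are unlinked classes and have length
$1/d$. Since $d\ge3$, they are cut off by different chords, and
$\ol{E_1}\cap\ol{E_2}=\emptyset$.

The set $\si(E_i)$ omits just one point of $\uc$, so it contains $\ol{E_1}$
or $\ol{E_2}$. Thus either one of the two arcs covers its own closure, or
each covers the closure of the other. In both cases there are
$E,F\in\{E_1,E_2\}$, possibly equal, with
\begin{equation}\label{e:cover}
\ol F\subset\si(E),\qquad \ol E\subset\si(F).
\end{equation}
Pulling $\ol E$ back into $F$ and then into $E$, we see that
\[
I=\{x\in\ol E:\ \si(x)\in\ol F,\ \si^2(x)\in\ol E\}
\]
is a closed subarc of $E$, which $\si^2$ stretches homeomorphically onto
$\ol E$ by the factor $d^2$. So exactly one point $p$ has its whole
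$\si^2$-orbit in $I$, and
\begin{equation}\label{e:p}
\si^2(p)=p,\qquad p\in E,\qquad \si(p)\in F.
\end{equation}
A companion of $p$ has its even iterates in $\ol E$ and its odd iterates in
$\ol F$, so it equals $p$. This is (D1).

Now rotate the chords of $\Ta$ independently through small angles. The
portrait stays simple, and it stays in $U$ by (T). Conditions
\eqref{e:cover} and \eqref{e:p} persist for the rotated arcs and the same
point $p$, and hence so does (D1).

Only one of the $d$ preimages of $p$ is periodic; let $q$ be another one.
The points of $\si^{-N}(q)$ are spaced $d^{-N}$ apart. So for large $N$ we
can choose the small rotations to put one endpoint of each chord, and
therefore both, in $\si^{-N}(q)$. Then (D2) holds. So does (D3), because no
orbit visits the non-periodic point $q$ twice.
\end{proof}

The next lemma shows that, for portraits in $\D$, a triangle of companions
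returns to a position it has nearly occupied before.

\begin{lemma}\label{l:return}
Let $\Ta\in\D$, and let $T$ consist of three distinct points, any two of
which are companions. Then there are integers $0\le l<m$ and three pairwise
disjoint open arcs, each of which meets both $\si^l(T)$ and $\si^m(T)$.
\end{lemma}

\begin{proof}
We first show that no point of $T$ ever maps to $p$. Otherwise, by (D1),
some image of $T$ equals $\{p\}$. Let $\{a,b,c\}$ be the last set in the
orbit of $T$ that has three points, labeled so that $\si(a)=\si(b)$. Let
$j\ge0$ be the last time at which $\si^j(a)\ne\si^j(c)$. By (U2), both
$\{a,b\}$ and $\{\si^j(a),\si^j(c)\}$ belong to $\Ta$. By (D3), $j=0$. Thus
two distinct chords of $\Ta$ share the endpoint $a$, which is impossible.

Put $Q=\si^{-M}(\{p,\si(p)\})$. This set is finite, satisfies
$\si(Q)\subset Q$, and misses every $\si^j(T)$ by the previous paragraph.
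Take $M$ so large that the points of $T$ lie in three different holes of
$Q$ and, using (D2), that $A(\Ta)\subset Q$.

Suppose that $x,y\in\si^j(T)$ and that $\si(x),\si(y)$ lie in the same hole
$H$ of $Q$. We claim that $x,y$ also lie in the same hole of $Q$. Being
companions outside $A(\Ta)$, they lie in one unlinked class $L$. Let $H'$
be the component of $\si^{-1}(H)$ containing $x$. This arc misses $Q$,
because $\si(Q)\subset Q$; in particular, $H'\subset L$. As $\si(H')=H$
contains $\si(y)$ and $\si$ is one-to-one on $L$, we get $y\in H'$, which
proves the claim.

By induction, every $\si^j(T)$ occupies three different holes of $Q$. There
are finitely many triples of holes, so some triple is occupied twice.
\end{proof}

\section{The family of portraits with wandering gaps}\label{s:wt}

Recall that $\WT_d$ consists of the portraits in $\A_d$ compatible with
some invariant lamination that has a wandering gap.

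\begin{theorem}\label{t:main}
For every $d\ge3$, the set $\WT_d$ is a countable union of nowhere dense
subsets of $\A_d$.
\end{theorem}

\begin{proof}
For $n\ge1$, let $\W_n$ be the set of portraits $\Ta$ that admit a
three-point set $T\subset\uc$ such that:
\begin{itemize}
\item[(W1)] the points of $T$ are at mutual distances at least $1/n$;
\item[(W2)] each $\si^j(T)$, $j\ge 0$, lies in one $\Ta$-unlinked class;
\item[(W3)] the sets $\si^j(T)$, $j\ge0$, are pairwise unlinked.
\end{itemize}
Let $\g$ be a wandering gap of a lamination compatible with $\Ta$. The
classes $\si^j(\g)$ are distinct, hence pairwise unlinked. Since $\si$ is
one-to-one on each of them, they differ from the classes containing the
sets $\Ta_i$, and so are unlinked with every $\Ta_i$. Thus any three points
of $\g$ satisfy (W2) and (W3), and $\WT_d\subset\bigcup_n\W_n$. By
Lemma~\ref{l:dense}, it remains to show that $\ol{\W_n}\cap\D=\emptyset$.

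Suppose that portraits $\Ta^k\in\W_n$, with corresponding sets $T_k$,
converge to $\Ta\in\D$. After passing to a subsequence, the sets $T_k$
converge to a set $T$, which has three points by (W1). By (W2) and
Lemma~\ref{l:top}(2), applied to each iterate, any two points of $T$ are
companions for $\Ta$. Take $l<m$ and the three disjoint arcs given by
Lemma~\ref{l:return}. The arcs are open, so for large $k$ each of them
meets both $\si^l(T_k)$ and $\si^m(T_k)$.

By (W3), some straight line strictly separates $\si^l(T_k)$ from
$\si^m(T_k)$. Each of the three arcs has points on both sides of this line
and therefore meets it. This is a contradiction, since a line meets a
circle in at most two points.
\end{proof}

\end{document}
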